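\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Lyapunov's inequality reversed without monotonicity]{The discrete complement of Lyapunov's inequality without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least exponent $\kappa$ for which $t^\kappa\sum_i x_i^t$ is log-concave in $t$ for every summable log-concave sequence $x$; its value is $\kappa\approx1.16923$. Melbourne and Palafox-Castillo obtained the exponent $1$ for monotone sequences. Both statements are cases of one sharp bound in terms of the extreme ratios of consecutive terms. As consequences we obtain, for all log-concave variables on the integers, the optimal varentropy bound and the optimal comparison of any two R\'enyi entropies of finite positive order, with their equality cases. The extremizers are symmetric geometric. When an entropy is prescribed the extremum is attained by a two-sided geometric variable, which need not be symmetric.
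\end{abstract}

\maketitle

\section{Introduction}

Our first result reverses Lyapunov's inequality for an arbitrary log-concave sequence, with the best possible exponent.

\begin{thm}\label{thm:main}
Let
\[
\kappa\coloneqq\max_{a>0}\frac{a^2\cosh a}{\sinh^2a}\approx1.16923 .
\]
For every nonzero log-concave sequence $x\in\ell_1(\ZZ)$, the function
\[
t\mapsto\log\Big(t^\kappa\sum_ix_i^t\Big)
\]
is strictly concave on $(0,\infty)$. With any smaller exponent, concavity fails for some $x$.
\end{thm}

For log-concave functions on $\mathbb R^d$ the right exponent is $d$, by work of Cohn \cite{Cohn} and Borell \cite{Borell}; see also \cite{FMW}. On the integers, Melbourne and Palafox-Castillo \cite{MP} proved that the exponent $1$ works for \emph{monotone} log-concave sequences, as conjectured in \cite{HT,MT}. Melbourne and Tkocz \cite{MT} had shown that it fails in general. The number $\kappa$ already appears in \cite[Section 5]{MP}, as the largest varentropy of a \emph{symmetric} log-concave variable. Theorem \ref{thm:main} needs neither hypothesis.

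The passage from $1$ to $\kappa$ can be described exactly. Write
\[
S_x(t)\coloneqq\sum_ix_i^t,\qquad F_x\coloneqq\log S_x,\qquad E(a)\coloneqq\Big(\frac{a/2}{\sinh(a/2)}\Big)^2,
\]
with $E(0)=1$ and $E(\infty)=0$. For $\alpha,\beta\in[0,\infty]$ let $\CC(\alpha,\beta)$ be the class of nonzero log-concave $x\in\ell_1(\ZZ)$ such that
\[
e^{-\alpha}\le x_{i+1}/x_i\le e^\beta\qquad\text{whenever }x_ix_{i+1}>0 .
\]

\begin{thm}\label{thm:slopes}
For $x\in\CC(\alpha,\beta)$ and $t>0$ we have $t^2F_x''(t)\le\kappa(t\alpha,t\beta)$, where
\[
\kappa(\alpha,\beta)\coloneqq\max_{0\le a\le\alpha,\ 0\le b\le\beta}\big(E(a)+E(b)-E(a+b)\big).
\]
The bound is optimal for every $t$ and every $(\alpha,\beta)\ne(0,0)$.
\end{thm}

The non-increasing sequences form $\CC(\infty,0)$, and $\kappa(\infty,0)=1$. This case is the theorem of \cite{MP}\footnote{Strictness is automatic. The function $\log(tS_x(t))$ is real analytic, and it is not affine because $S_x(t)/\|x\|_\infty^t$ has a positive finite limit as $t\to\infty$.}, which our proof does not use. At the other end, $\kappa(\infty,\infty)=\kappa$.

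Both theorems are infinitesimal forms of a sharp inequality between three power sums. Fix \emph{nodes} $p,q,r\in(0,\infty)$, in any order and not necessarily distinct. Using square brackets for divided differences, put
\[
L(x)\coloneqq F_x[p,q,r],\qquad h(x)\coloneqq F_x(p)-pF_x[p,q].
\]
Lyapunov's inequality says that $L\ge0$, and $h$ is a R\'enyi entropy. For $a,b\in(0,\infty]$ define the \emph{two-sided geometric} sequence $z^{a,b}$ by $z_0=1$ and $z_i=e^{-ai}$, $z_{-i}=e^{-bi}$ for $i\ge1$. Let $J(a)\coloneqq L(z^{a,\infty})$ and $J(0)\coloneqq J(0+)$. Summing the series gives
\begin{equation}\label{eq:twosided}
S_{z^{a,b}}(t)=\frac{1-e^{-(a+b)t}}{(1-e^{-at})(1-e^{-bt})},\qquad L(z^{a,b})=J(a)+J(b)-J(a+b).
\end{equation}

\begin{thm}\label{thm:general}
Fix the nodes, and let $x\in\ell_1(\ZZ)$ be nonzero and log-concave.
\begin{enumerate}
\item[(i)] There are $a,b\in(0,\infty]$ with $h(z^{a,b})=h(x)$ and $L(x)\le L(z^{a,b})$.
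\item[(ii)] If $x\in\CC(\alpha,\beta)$, then
\[
L(x)\le\max_{0\le a\le\alpha,\ 0\le b\le\beta}\big(J(a)+J(b)-J(a+b)\big).
\]
\item[(iii)] There is $a_*\in(0,\infty)$, depending only on the nodes, such that $L(x)\le L(z^{a_*,a_*})$. Equality holds exactly when $x$ is a multiple of a translate of $z^{a_*,a_*}$. Moreover $L(z^{a_*,a_*})>J(0)$.
\end{enumerate}
\end{thm}

The argument of \cite{MP} rests on the fact that two distribution functions cross at most twice. This is unavailable when the values on the two sides of the mode interlace irregularly, so we study a maximizer of $L$ instead. A first variation shows that its logarithm bends at no more than two points, and that these are adjacent. Bounding the number of affine pieces by perturbation is an idea from the localization method of Fradelizi and Gu\'edon \cite{FG}, developed for sequences in \cite{MM,JMNS,Ara}. The remaining work is specific to the present problem: we exclude truncated tails, exclude a peak lying between two integers, and show that the two rates of decay agree.

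Two-sided geometric laws were identified as extremizers at a fixed maximal probability by Melbourne and Tkocz \cite{MT}, who deduced the sharp comparison of each R\'enyi entropy with the min-entropy. For two finite orders, the sharp comparisons we know of are those of \cite{MP}, which require monotonicity or symmetry. Theorem \ref{thm:general} removes these requirements from the R\'enyi comparisons, and also from the varentropy and concentration bounds. The reverse entropy power inequality of \cite{MP} was recently freed from monotonicity by Pandis \cite{Pandis}, by other means.

The applications are collected in Section \ref{sec:app}, and the three theorems are proved in Section \ref{sec:proof}. Section \ref{sec:ext} shows that no exponent works on $\ZZ^2$. Section \ref{sec:asym} determines the asymptotics of the largest varentropy at large entropy, where symmetry is lost. Appendix \ref{sec:appendix} contains the elementary facts we use about divided differences and the function $s\coth s$.

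\section{Applications}\label{sec:app}

\subsection{Definitions}

\begin{defn}
A sequence $x\colon\ZZ\to[0,\infty)$ is log-concave if its support is an interval of integers and $x_i^2\ge x_{i-1}x_{i+1}$ for all $i$. It is monotone if it is monotone on its support. An index $k$ is a kink of $x$ if $x_k^2>x_{k-1}x_{k+1}>0$.
\end{defn}

All our log-concave sequences are nonzero and summable, and sums are taken over the support. Such sequences decay at least exponentially, so $F_x$ is real analytic on $(0,\infty)$. Also $F_x''>0$ unless $x$ is constant on its support. A random variable $X$ on $\ZZ$ is log-concave if $x_i=\mathbb P(X=i)$ is. We write $Z_{a,b}$ for a variable with law proportional to $z^{a,b}$, and call $Z_{a,a}$ symmetric geometric.

\begin{defn}
Let $X$ have law $x$. Its information content is $I(X)=-\log x_X$. The mean and variance of $I(X)$ are the entropy $H(X)$ and the varentropy $V(X)$. The R\'enyi entropies are $H_p(X)=F_x(p)/(1-p)$ for $p\in(0,\infty)\setminus\{1\}$, together with $H_1=H$ and $H_\infty(X)=-\log\|x\|_\infty$.
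\end{defn}

Since $F_x(1)=0$, for finite positive $p,q$ we have
\begin{equation}\label{eq:dictionary}
H_p=-F_x[1,p],\qquad H_q-H_p=(p-q)F_x[1,p,q],\qquad V=F_x''(1)=2F_x[1,1,1].
\end{equation}
In particular $h(x)=H_p(X)$ for the nodes $(1,p,q)$.

\subsection{Varentropy bounds}

The second derivative of $t\mapsto-\log(1-e^{-at})$ is $E(at)/t^2$. Hence \eqref{eq:twosided} gives
\begin{equation}\label{eq:VZ}
V(Z_{a,b})=E(a)+E(b)-E(a+b),\qquad V(Z_{a,a})=\frac{a^2\cosh a}{\sinh^2a}.
\end{equation}
Put $c_0\coloneqq\max|E'|\approx0.2315$. No proof below relies on a numerical approximation.

\begin{thm}\label{thm:var}
Every log-concave $X$ on $\ZZ$ satisfies $V(X)\le\kappa$, with equality exactly for the translates of $Z_{a_*,a_*}$, where $a_*\approx1.606$. If the law of $X$ lies in $\CC(\alpha,\beta)$, then $V(X)\le1+c_0\min(\alpha,\beta)$. If $\alpha,\beta$ are finite, then also $V(X)\le1+\alpha\beta/6$.
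\end{thm}

\begin{proof}
The first statement is Theorem \ref{thm:general}(iii) for the nodes $(1,1,1)$. The others follow from Theorem \ref{thm:slopes} and
\begin{equation}\label{eq:Ebounds}
E(a)+E(b)-E(a+b)\le1+\min\{c_0a,\ c_0b,\ ab/6\}.
\end{equation}
The first two bounds in \eqref{eq:Ebounds} hold because $E\le1$ and $|E'|\le c_0$. For the third, the left side equals $1-\int_0^a\int_0^bE''(u+v)\,dv\,du$, and $-E''\le1/6$ by Lemma \ref{lem:coth}.
\end{proof}

\subsection{R\'enyi entropy comparisons}

\begin{thm}\label{thm:renyi}
For $X$ log-concave on $\ZZ$ and $0<q<p<\infty$,
\[
H_q(X)-H_p(X)\le\max_{s>0}\Big(\frac1{q-1}\log\frac{\tanh qs}{\tanh s}-\frac1{p-1}\log\frac{\tanh ps}{\tanh s}\Big),
\]
where a term of order $1$ is read as $2s/\sinh2s$. The maximum is attained at a unique $s$, and equality holds exactly for the translates of $Z_{2s,2s}$. The constant is strictly larger than $\frac{\log q}{q-1}-\frac{\log p}{p-1}$, the sharp constant for monotone variables.
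\end{thm}

\begin{proof}
Since $S_{z^{2s,2s}}(t)=\coth st$, we have
\[
H_t(Z_{2s,2s})=\log\coth s+\frac1{t-1}\log\frac{\tanh st}{\tanh s}.
\]
Apply Theorem \ref{thm:general}(iii) with the nodes $(1,p,q)$ and use \eqref{eq:dictionary}. The monotone constant is the limit as $s\to0$, which is $(p-q)J(0)$.
\end{proof}

\begin{cor}
Every log-concave $x\in\ell_1(\ZZ)$ satisfies the sharp inequality
\[
\sum_ix_i\,\sum_ix_i^3\le(6\sqrt3-9)\Big(\sum_ix_i^2\Big)^2 .
\]
\end{cor}

\begin{proof}
Take $q=2$ and $p=3$, and put $T=\tanh^2s$. The best constant is the maximum of
\[
\frac{\tanh^22s}{\tanh s\,\tanh3s}=\frac{4(1+3T)}{(1+T)^2(3+T)} .
\]
It is attained where $3T^2+6T=1$, that is, at $T=2/\sqrt3-1$.
\end{proof}

\begin{thm}\label{thm:fixed}
Let $X$ be log-concave on $\ZZ$ and let $p,q\in(0,\infty)$. There is a two-sided geometric variable $Z$ with $H_p(Z)=H_p(X)$ such that
\[
H_q(X)\ge H_q(Z)\ \text{ if }q\ge p,\qquad H_q(X)\le H_q(Z)\ \text{ if }q\le p .
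\]
There is also a two-sided geometric $Z$ with $H(Z)=H(X)$ and $V(X)\le V(Z)$.
\end{thm}

\begin{proof}
Use \eqref{eq:dictionary} and Theorem \ref{thm:general}(i) with the nodes $(1,p,q)$ and $(1,1,1)$.
\end{proof}

Here $Z$ is allowed to depend on $q$. We do not claim that a single $Z$ serves all $q$.

\subsection{Concentration of information content}

The following bounds were obtained in \cite{MP} for symmetric variables. The deduction is that of Fradelizi, Madiman and Wang \cite{FMW}.

\begin{thm}
For $X$ log-concave on $\ZZ$ and $u>0$,
\[
\mathbb P\big(I(X)\ge H(X)+u\big)\le(1+u/\kappa)^\kappa e^{-u},
\]
and for $0<u<\kappa$,
\[
\mathbb P\big(I(X)\le H(X)-u\big)\le(1-u/\kappa)^\kappa e^{u}.
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, $F_x(t)+\kappa\log t$ lies below its tangent at $1$. This reads $\mathbb Ee^{(1-t)(I(X)-H(X))}\le t^{-\kappa}e^{\kappa(t-1)}$. Apply Markov's inequality with $t=(1\pm u/\kappa)^{-1}$.
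\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:slopes} and \ref{thm:general}}\label{sec:proof}

Fix the nodes. For a smooth function $g$ of $t$, write
\[
\Delta g=g[p,q,r],\qquad \HH g=g(p)-pg[p,q].
\]
Both functionals annihilate $g(t)=t$. Hence $L$ and $h$ are unchanged when $x$ is multiplied by a constant. They are also unchanged by translation and reflection; reflection exchanges $\CC(\alpha,\beta)$ and $\CC(\beta,\alpha)$. We use the facts (D1) and (D2), the measure $\nu$, and the notation $\equiv$ from Appendix \ref{sec:appendix}.

\begin{prop}\label{prop:J}
The function $J$ is continuous on $[0,\infty]$ and has bounded derivative. It satisfies $J'(0)=0$ and $J'<0$ on $(0,\infty)$. The function $u\mapsto\log(-J'(e^u))$ is strictly concave.
\end{prop}

\begin{proof}
By (D1),
\begin{equation}\label{eq:J}
J(a)=\int E(at)\,t^{-2}\,d\nu(t),
\end{equation}
and all but the last claim follow from the same properties of $E$. By Lemma \ref{lem:coth}, $u\mapsto-E'(e^u)$ is log-concave. If $\nu$ is a point mass, then so is $u\mapsto-J'(e^u)$. Otherwise $\nu$ has a density $K$, and
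\[
-J'(e^u)=\int_{\mathbb R}-E'(e^{u+v})K(e^v)\,dv .
\]
The integrand is log-concave in $(u,v)$. Marginals of log-concave functions are log-concave \cite{Prekopa}, so $\log(-J'(e^u))$ is concave in every case. It is real analytic, bounded above, and tends to $-\infty$ as $u\to-\infty$. It is therefore affine on no interval.
\end{proof}

If $\|x\|_\infty=1$, then $F_x$ is non-increasing, so that
\begin{equation}\label{eq:hF}
h(x)\ge F_x(p)\ge0 .
\end{equation}
Thus $h(x)>0$ unless $x$ is supported at one point. The function $\eta(a)\coloneqq h(z^{a,\infty})$ is continuous on $(0,\infty]$, with $\eta(\infty)=0$, and $\eta(0+)=\infty$ by \eqref{eq:hF}.

\begin{prop}\label{prop:compact}
If $x^{(n)}\in\CC(\alpha,\beta)$ and $h(x^{(n)})$ is bounded, then there is $x\in\CC(\alpha,\beta)$ such that $h(x^{(n)})\to h(x)$ and $L(x^{(n)})\to L(x)$ along a subsequence.
\end{prop}

\begin{proof}
Normalize so that $x_0^{(n)}=\|x^{(n)}\|_\infty=1$. By \eqref{eq:hF} there is an integer $N$ with $S_{x^{(n)}}(p)\le N$ for all $n$. Unimodality gives $(x^{(n)}_{\pm2N})^p\le1/2$, and log-concavity then gives $(x_i^{(n)})^p\le2^{1-|i|/(2N)}$ for all $i$. Let $x$ be a pointwise limit of a subsequence. It lies in $\CC(\alpha,\beta)$. By dominated convergence, the power sums and their derivatives converge locally uniformly in $t$.
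\end{proof}

\subsection{The first variation}

Let $\Lambda=\Delta+c\HH$, where $c\in\mathbb R$ will be either $0$ or a Lagrange multiplier. Given $x$, define
\begin{equation}\label{eq:psi}
\psi(y)\coloneqq\Lambda\Big[\frac{t\,y^t}{S_x(t)}\Big],\qquad y>0 .
\end{equation}
Then $\psi(y)=O(y^\delta)$ as $y\to0$ for some $\delta>0$, and $\sum_i\psi(x_i)=\Lambda[t]=0$. For a sequence $v$ of at most linear growth,
\begin{equation}\label{eq:variation}
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\Lambda F_{xe^{\varepsilon v}}=\sum_iv_i\psi(x_i).
\end{equation}

For a kink $k$ of $x$ and any $j\in\ZZ$, let $v^{k,j}_i=|i-k|-|i-j|$. If $x\in\CC(\alpha,\beta)$, then $xe^{\varepsilon v^{k,j}}\in\CC(\alpha,\beta)$ for small $\varepsilon>0$. Indeed, the second difference of $v^{k,j}$ can be positive only at $k$, so log-concavity is preserved. If $j<k$, only the ratios $x_{i+1}/x_i$ with $j\le i<k$ change. They decrease, and by log-concavity they remain at least the unchanged ratio $x_{k+1}/x_k$. The case $j>k$ is symmetric.

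\begin{lem}\label{lem:kinks}
Let $x$ be log-concave with infinite support. Suppose there are $0<y_1<y_2$ such that
\begin{equation}\label{eq:signs}
\psi<0\ \text{ on }(y_1,y_2),\qquad\psi>0\ \text{ on }(0,y_1)\cup(y_2,\infty).
\end{equation}
Suppose also that $\sum_iv_i^{k,j}\psi(x_i)\le0$ for every kink $k$ and every $j$. Then any two distinct kinks are adjacent. If $x$ is monotone, it has no kink.
\end{lem}

\begin{proof}
Put $\psi_i=\psi(x_i)$ on the support and $\psi_i=0$ elsewhere. Let $P_j=\sum_{i\le j}\psi_i$ and $\Psi(j)=\sum_i|i-j|\psi_i$. Then $\Psi(j+1)-\Psi(j)=2P_j$, and by hypothesis every kink is a global minimum point of $\Psi$.

Let $k$ be a kink. Then $P_{k-1}\le0\le P_k$, so
\[
\sum_{i<k}\psi_i\le0,\qquad\psi_k\ge0,\qquad\sum_{i>k}\psi_i\le0 .
\]
Hence there are $k_-<k<k_+$ with $x_{k_\pm}\in[y_1,y_2]$. Because $k$ is a kink, $x_k>\min(x_{k_-},x_{k_+})\ge y_1$. Together with $\psi_k\ge0$, this gives $x_k\ge y_2$.

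We claim that $\|x\|_\infty>y_2$. Otherwise $k$ is a mode, $\psi_k=0$ and $P_k=0$. By reflection, assume the support is unbounded to the right. The terms $\psi_{k+1},\psi_{k+2},\dots$ are first non-positive and then positive, and they sum to zero. So $P_j\le0$ for all $j\ge k$, with strict inequality for large $j$. This contradicts the minimality of $\Psi(k)$.

Two equal consecutive positive terms of a log-concave sequence are maximal. By the claim, $x$ therefore cannot equal $y_2$ at two consecutive indices. If $x$ were monotone, then $x_{k_\pm}\le y_2\le x_k$ would force $x=y_2$ on $[k_-,k]$ or on $[k,k_+]$, which is impossible. If $l\ge k+2$ were another kink, then $\sum_{k<i<l}\psi_i=P_{l-1}-P_k\le0$. Thus $x_i\le y_2\le\min(x_k,x_l)$ for some $i$ with $k<i<l$. Log-concavity would force $x=y_2$ on $[k,l]$, which is again impossible.
\end{proof}

A summable log-concave sequence with support $\ZZ$ has at least one kink. If it has exactly one, it is a multiple of a translate of some $z^{a,b}$ with $a,b<\infty$. If it has exactly two and they are adjacent, then after translation
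\begin{equation}\label{eq:twokinks}
x_i=Ae^{-ai},\quad x_{-1-i}=Be^{-bi}\quad(i\ge0),\qquad -a<\log(A/B)<b,
\end{equation}
with $A,B,a,b\in(0,\infty)$. The conditions on these four parameters are open.

\subsection{Prescribed entropy}

The next lemma will force the two halves of \eqref{eq:twokinks} to coincide.

\begin{lem}\label{lem:unique}
Let $0<t_1<t_2<t_3$, and let $\psi(y)=\sum_{j=1}^3c_jy^{t_j}$ be a nonzero function. At most one pair $(A,a)\in(0,\infty)^2$ satisfies
\begin{equation}\label{eq:orth}
\sum_{i\ge0}\psi(Ae^{-ai})=\sum_{i\ge0}i\,\psi(Ae^{-ai})=0 .
\end{equation}
\end{lem}

\begin{proof}
Put $s=a/2$ and $D=Ae^s$. Then
\[
\sum_{i\ge0}(Ae^{-ai})^t=\frac{D^t}{2\sinh st},\qquad\sum_{i\ge0}(2i+1)(Ae^{-ai})^t=\frac{D^t\coth st}{2\sinh st}.
\]
So \eqref{eq:orth} says that the vector $(c_jD^{t_j}/\sinh st_j)_j$ is orthogonal to $(1,1,1)$ and to $(\coth st_j)_j$. It is therefore a multiple of their cross product. With $u=t_2-t_1$, $v=t_3-t_2$ and $w=u+v$, we find $C\ne0$ such that
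\begin{align*}
c_1D^{t_1}&=C\sinh^2(st_1)\sinh(sv),\\
c_2D^{t_2}&=-C\sinh^2(st_2)\sinh(sw),\\
c_3D^{t_3}&=C\sinh^2(st_3)\sinh(su).
\end{align*}
Since $vt_1+ut_3=wt_2$, both $C$ and $D$ cancel from $v\log|c_1|+u\log|c_3|-w\log|c_2|$. With $\ell=\log\sinh$, this number equals
\[
N(s)\coloneqq2\big(v\ell(st_1)+u\ell(st_3)-w\ell(st_2)\big)+v\ell(sv)+u\ell(su)-w\ell(sw).
\]
Replacing each $\ell(st)$ by $G(t)=st\coth st$ turns $N(s)$ into $sN'(s)$. Hence
\[
\frac{sN'(s)}{uv}=\int_0^1\Big(2\big[G'(t_2+v\tau)-G'(t_2-u\tau)\big]-G'(v+u\tau)-G'(u+v\tau)\Big)d\tau .
\]
By Lemma \ref{lem:coth}, $G'$ is concave and strictly increasing on $[0,\infty)$, with $G'(0)=0$. The square bracket is thus at most $G'(w\tau)$, while $G'(v+u\tau)$ and $G'(u+v\tau)$ both exceed $G'(w\tau)$ for $\tau<1$. So $N'<0$, and $\psi$ determines $s$. The ratio $c_1/c_3$ then determines $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
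If $x$ is supported at one point, take $a=b=\infty$. So assume $h(x)>0$, and suppose first that the nodes are distinct. By Proposition \ref{prop:compact} we may assume that $x$ maximizes $L$ among log-concave sequences with the same value of $h$. One competitor is $z^{a,\infty}$ with $\eta(a)=h(x)$. Hence $L(x)>0$, and $x$ is not constant on its support.

Let $x^s=(x_i^s)_i$. The derivative of $F_{x^s}(t)=F_x(st)$ at $s=1$ is $tF_x'(t)$, and
\[
\HH[tF_x']=-pq\,F_x'[p,q]\ne0 .
\]
Choose $c$ so that $\Lambda=\Delta+c\HH$ annihilates $tF_x'$. Consider any family of log-concave sequences $x^{s,\varepsilon}$, defined for $s$ near $1$ and small $\varepsilon\ge0$, such that $x^{s,0}=x^s$ and the power sums at the three nodes are $C^1$ in $(s,\varepsilon)$. The implicit function theorem gives a $C^1$ curve $s(\varepsilon)$ with $s(0)=1$ along which $h$ is constant. On this curve $L+ch$ is largest at $\varepsilon=0$. Its partial derivative in $s$ vanishes there, so
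\begin{equation}\label{eq:lagrange}
\frac\partial{\partial\varepsilon}\Big|_{\varepsilon=0}\Lambda F_{x^{1,\varepsilon}}\le0 .
\end{equation}

The function $\psi$ of \eqref{eq:psi} is a combination of $y^p,y^q,y^r$, in which the coefficient of $y^r$ has the sign of $(r-p)(r-q)$. It satisfies
\[
\sum_i\psi(x_i)=0,\qquad\sum_i\psi(x_i)\log x_i=\Lambda[tF_x']=0 .
\]
The first relation gives $\psi$ a positive zero $y_0$. If there were no other, then $\psi(y)$ or $\psi(y)\log(y/y_0)$ would have a strict constant sign for $y\ne y_0$. This would force $x=y_0$ on its support. So $\psi$ has two positive zeros. By Descartes' rule of signs there are no more, both are simple, and the three coefficients alternate in sign when ordered by exponent. The known sign of the coefficient of $y^r$ shows that the pattern is $+,-,+$. Thus \eqref{eq:signs} holds, and the coefficient of $y^m$ is positive, where $m=\min(p,q,r)$.

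Suppose the support of $x$ has an endpoint. Form $x^{s,\varepsilon}$ by adjoining to $x^s$ the term $\varepsilon^{1/m}$ just beyond that endpoint. This sequence is log-concave for small $\varepsilon$. Its power sums are $S_x(st)+\varepsilon^{t/m}$, which are $C^1$ at the nodes. The derivative in \eqref{eq:lagrange} is $1/m$ times the coefficient of $y^m$ in $\psi$, a contradiction. So the support is $\ZZ$.

Now apply \eqref{eq:variation} and \eqref{eq:lagrange} to $x^{s,\varepsilon}=(xe^{\varepsilon v})^s$ with $v=v^{k,j}$. Lemma \ref{lem:kinks} shows that $x$ is either a multiple of a translate of a two-sided geometric sequence, as desired, or of the form \eqref{eq:twokinks}. In the latter case each of $A,a,B,b$ can be varied in both directions. By \eqref{eq:lagrange}, both $(A,a)$ and $(B,b)$ then satisfy \eqref{eq:orth}, and by Lemma \ref{lem:unique} they are equal. Thus $S_x(t)=2A^t/(1-e^{-at})$, which gives
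\[
L(x)=J(a),\qquad h(x)=\eta(a)+\log2 .
\]
Since $\eta(0+)=\infty$, there is $a'<a$ with $\eta(a')=h(x)$. But $L(z^{a',\infty})=J(a')>J(a)$, contradicting maximality.

For arbitrary nodes, approximate them by distinct ones, and let $z^{a_n,b_n}$ be the sequences just obtained for the given $x$. By \eqref{eq:hF}, $a_n$ and $b_n$ stay away from $0$, so a subsequence of $(a_n,b_n)$ converges in $(0,\infty]^2$. By \eqref{eq:twosided}, $F_{z^{a_n,b_n}}$ converges locally uniformly with its derivatives. The equality and the inequality in (i) pass to the limit.
\end{proof}

\subsection{Prescribed ratios}

In $\CC(\alpha,\beta)$ we may not adjoin an arbitrarily small term, nor freely increase a rate of decay. Two second variations replace these moves. The first uses the following result of Melbourne and Tkocz \cite[Theorem 1.3]{MT}: every log-concave variable $Y$ on $\ZZ$ satisfies
\begin{equation}\label{eq:MT}
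H(Y)-H_\infty(Y)\le1 .
\end{equation}

\begin{lem}\label{lem:endpoint}
Let $x$ maximize $L$ on $\CC(\alpha,\beta)$, with $L(x)>J(0)$. If the support of $x$ is bounded on the left, then $x$ is non-increasing on its support.
\end{lem}

\begin{proof}
If not, we may normalize so that $x_i=0$ for $i<0$, $x_0=1$, and $x_1=e^b$ with $b>0$. For $\theta\in[0,2b]$ put
\[
\Sigma_\theta(t)=\sum_{i\ge1}x_i^t+\frac{1-e^{-\theta t}}{1-e^{-bt}},\qquad\lambda(\theta)=\Delta\log\Sigma_\theta .
\]
Then $\Sigma_b=S_x$. The functions $\Sigma_0$ and $\Sigma_{2b}$ are the power sums obtained by deleting $x_0$ and by adjoining $x_{-1}=e^{-b}$, respectively. Both modified sequences lie in $\CC(\alpha,\beta)$. Hence $\lambda$ attains its maximum at some $\theta\in(0,2b)$, which we fix. There
\begin{equation}\label{eq:lambda}
\lambda(\theta)>J(0)>J(b),\qquad\lambda'(\theta)=0,\qquad\lambda''(\theta)\le0 .
\end{equation}
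Write
\[
Q(t)=(1-e^{-bt})\sum_{i\ge1}x_i^t,\qquad R(t)=e^{\theta t}(1+Q(t))-1,\qquad w(t)=\frac t{R(t)} .
\]
Direct computation gives
\begin{equation}\label{eq:w}
\Sigma_\theta=\frac{e^{-\theta t}R}{1-e^{-bt}},\qquad\partial_\theta\log\Sigma_\theta=w,\qquad\partial_\theta^2\log\Sigma_\theta=-tw-w^2 .
\end{equation}

We first show that
\begin{equation}\label{eq:Q}
0<tQ'/Q<1+Q .
\end{equation}
Let $\mu=\|x\|_\infty\ge e^b$, and let $Y$ have law proportional to $(x_i^t)_{i\ge1}$. Then
\[
\frac{tQ'}Q=\frac{bt}{e^{bt}-1}+t\log\mu-\big(H(Y)-H_\infty(Y)\big).
\]
By \eqref{eq:MT} this is at least $bt/(1-e^{-bt})-1>0$. It is also less than $1+t\log\mu\le\mu^t$. Log-concavity gives $x_{i-1}\ge e^{-b}x_i$ for $i\ge1$, so $(1-e^{-bt})x_i^t\ge x_i^t-x_{i-1}^t$. Summing from $i=1$ to a mode yields $Q\ge\mu^t-1$. This proves \eqref{eq:Q}.

It follows that
\[
0<\frac{tR'}{R+1}=\theta t+\frac{tQ'}{1+Q}<\theta t+Q\le R .
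\]
Consequently $(1/R)'<0$ and $w'=1/R-tR'/R^2>-1$.

Since $\Delta w=\lambda'(\theta)=0$, (D2) gives $w\equiv\sigma t+\gamma$, and hence $1/R\equiv\sigma+\gamma/t$. Taking first divided differences,
\[
\sigma=w[p,q]>-1,\qquad\gamma=-pq\,(1/R)[p,q]>0 .
\]
By \eqref{eq:w}, $\lambda(\theta)=J(b)-\Delta\log(\sigma+\gamma/t)$. If $\sigma\ge0$, then $\log(\sigma+\gamma/t)$ is convex and $\lambda(\theta)\le J(b)$, contrary to \eqref{eq:lambda}. So $-1<\sigma<0$. But then
\[
\lambda''(\theta)=-\Delta\big[t(\sigma t+\gamma)+(\sigma t+\gamma)^2\big]=-\sigma(1+\sigma)>0,
\]
which also contradicts \eqref{eq:lambda}.
\end{proof}

\begin{lem}\label{lem:vertex}
No sequence of the form \eqref{eq:twokinks} maximizes $L$ on $\CC(\alpha,\beta)$.
\end{lem}

\begin{proof}
Suppose $x$ does. Write $S_x=S_++S_-$ with $S_+=A^t/(1-e^{-at})$ and $S_-=B^t/(1-e^{-bt})$. Put $w_\pm=tS_\pm/S_x$, so that $w_++w_-=t$. Small changes of $A$ keep $x$ in the class. The first two derivatives of $F_x$ with respect to $\log A$ are $w_+$ and $w_+w_-$. Hence $\Delta w_+=0$, and by (D2),
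\[
w_+\equiv\sigma t+\gamma,\qquad w_-\equiv(1-\sigma)t-\gamma,\qquad0\ge\Delta[w_+w_-]=\sigma(1-\sigma).
\]
One of the slopes $\sigma$ and $1-\sigma$ is thus non-positive. By reflection, assume $\sigma\le0$.

A small decrease of $a$ also keeps $x$ in the class. With $n(t)=1/(e^{at}-1)$ we have $-\partial_aF_x=w_+n$, so
\[
-\partial_aL=\Delta\big[(\sigma t+\gamma)n(t)\big].
\]
The function $\sigma t+\gamma$ is positive at the nodes, hence between them. There, $(\sigma t+\gamma)n$ has second derivative $2\sigma n'+(\sigma t+\gamma)n''>0$. By (D1), decreasing $a$ increases $L$, a contradiction.
\end{proof}

\begin{prop}\label{prop:structure}
If $\sup_{\CC(\alpha,\beta)}L>J(0)$, then the supremum is attained. Every maximizer is a multiple of a translate of some $z^{a,b}$ with $a,b$ finite, $0<a\le\alpha$ and $0<b\le\beta$.
\end{prop}

\begin{proof}
Take a maximizing sequence $x^{(n)}$, and let $z^{a_n,b_n}$ be given by Theorem \ref{thm:general}(i). By \eqref{eq:twosided} and Proposition \ref{prop:J},
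\[
L(x^{(n)})\le L(z^{a_n,b_n})\le J(0)+\|J'\|_\infty\min(a_n,b_n).
\]
So $a_n$ and $b_n$ stay away from $0$, and $h(x^{(n)})=h(z^{a_n,b_n})$ is bounded. By Proposition \ref{prop:compact} a maximizer exists.

Let $x$ be any maximizer. It is not constant on its support, since $L(x)>0$. Lemma \ref{lem:endpoint} and its reflection show that the support is infinite, and that it is all of $\ZZ$ unless $x$ is monotone.

Take $\Lambda=\Delta$ in \eqref{eq:psi}. With $\omega=t/S_x$, (D1) gives
\[
\psi(e^u)=\int e^{tu}\big(\omega u^2+2\omega'u+\omega''\big)\,d\nu(t),
\]
which is positive for large $|u|$. As a function of $u$ it is annihilated by $(\partial_u-p)(\partial_u-q)(\partial_u-r)$, so by Rolle's theorem it has at most two real zeros. It takes a negative value, because $\sum_i\psi(x_i)=0$ and $x$ has arbitrarily small positive terms. Thus \eqref{eq:signs} holds. The other hypothesis of Lemma \ref{lem:kinks} follows from \eqref{eq:variation} and maximality.

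If $x$ were monotone, it would have no kink. It would then be a one-sided geometric sequence, with $L(x)=J(a)<J(0)$ for some $a>0$. So the support is $\ZZ$, and by Lemmas \ref{lem:kinks} and \ref{lem:vertex} there is exactly one kink.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii) and (iii)]
The maximum in (ii) is at least $J(0)$, its value at $a=b=0$. So (ii) follows from Proposition \ref{prop:structure} and \eqref{eq:twosided}.

For (iii), fix $b\in(0,\infty)$. At $a=0$ the function $J(a)+J(b)-J(a+b)$ has value $J(0)$ and derivative $-J'(b)>0$. Hence Proposition \ref{prop:structure} applies to $\CC(\infty,\infty)$. Every maximizer is a multiple of a translate of some $z^{a,b}$ with $a,b\in(0,\infty)$, and stationarity in $a$ and $b$ gives
\[
J'(a)=J'(b)=J'(a+b).
\]
The function $\varphi(u)=\log(-J'(e^u))$ is strictly concave, so it takes no value three times. Therefore $a=b$. Finally, $\varphi(u+\log2)-\varphi(u)$ is strictly decreasing, so only one $a$ satisfies $J'(a)=J'(2a)$.
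\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slopes}]
For the nodes $(t,t,t)$ we have $L(x)=F_x''(t)/2$ and $J(a)=E(at)/(2t^2)$. The bound is then Theorem \ref{thm:general}(ii). If $\alpha,\beta>0$, it is approached by the sequences $z^{a,b}$ with finite $a\in(0,\alpha]$ and $b\in(0,\beta]$. If exactly one of $\alpha,\beta$ vanishes, the bound equals $1$. It is approached by $z^{a,\infty}$, or its reflection, as $a\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general}(iii) to $x^t$ with the nodes $(1,1,1)$. By \eqref{eq:VZ},
\[
t^2F_x''(t)=F_{x^t}''(1)\le\kappa .
\]
Equality requires $x^t$ to be a multiple of a translate of $z^{a_*,a_*}$, which happens for at most one $t$. So $F_x(t)+\kappa\log t$ is strictly concave. For $x=z^{a_*,a_*}$ we have $F_x''(1)=\kappa$, which rules out every smaller exponent.
\end{proof}

\section{Extensions}\label{sec:ext}

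Borell's theorem suggests asking for an exponent that serves all restrictions of log-concave functions to $\ZZ^d$. There is none, even in the plane.

\begin{prop}
For every $\gamma\in\mathbb R$ there is a compactly supported log-concave function $f$ on $\mathbb R^2$ such that $t\mapsto\log\big(t^\gamma\sum_{i\in\ZZ^2}f(i)^t\big)$ is not concave.
\end{prop}

\begin{proof}
For an integer $N\ge2$, let $f(u,v)=N^{-v}$ on the closed triangle with vertices $(0,0)$, $(1,1)$, $(N,1)$, and let $f=0$ elsewhere. The sum equals $1+N^{1-t}$. The second derivative at $t=1$ is $\frac14\log^2N-\gamma$, which is positive for large $N$.
\end{proof}

\section{Asymmetric Variables}\label{sec:asym}

As the entropy grows, the largest varentropy approaches the continuous value $1$. Theorem \ref{thm:fixed} gives the exact rate.

\begin{thm}
As $H\to\infty$,
\[
\max\{V(X):X\text{ log-concave on }\ZZ,\ H(X)=H\}=1+(c_0+o(1))\,e^{1-H}.
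\]
For large $H$ the maximum is not attained by a symmetric geometric variable.
\end{thm}

\begin{proof}
The maximum exists by Proposition \ref{prop:compact}. By Theorem \ref{thm:fixed} it suffices to consider $Z_{a,b}$ with $a\le b\le\infty$. For the nodes $(1,1,1)$, its entropy is $H=\eta(a)+\eta(b)-\eta(a+b)$, where
\[
\eta(a)=\frac a{e^a-1}-\log(1-e^{-a}),\qquad\eta'(a)=-\frac{E(a)}a .
\]
Thus $0\le\eta(b)-\eta(a+b)\le\log(1+a/b)$, and $\eta(a)=1-\log a+o(1)$ as $a\to0$. So $H\to\infty$ exactly when $a\to0$, and then, uniformly in $b$,
\[
(1+o(1))\frac1a\le e^{H-1}\le(1+o(1))\Big(\frac1a+\frac1b\Big).
\]
By \eqref{eq:Ebounds},
\[
\big(V(Z_{a,b})-1\big)\Big(\frac1a+\frac1b\Big)\le\min\Big\{\frac{a+b}6,\ c_0\Big(1+\frac ab\Big)\Big\}\le c_0+\frac a3 .
\]
In the last step we use the first entry of the minimum if $b\le3c_0$, and the second otherwise. This proves the upper bound.

For the lower bound, fix $b$ with $E'(b)=-c_0$ and let $a\to0$. Then $V(Z_{a,b})=1+c_0a+O(a^2)$ and $e^{1-H}\sim a$, and $H$ takes all large values by continuity. Finally, $V(Z_{a,a})\le1+a^2/6=1+O(e^{-2H})$.
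\end{proof}

So the two-parameter family in Theorem \ref{thm:general}(i) cannot be replaced by the symmetric one.

\appendix
\section{Divided differences and the function $s\coth s$}\label{sec:appendix}

Divided differences are defined by $g[p,q]=(g(q)-g(p))/(q-p)$ and $g[p,q,r]=(g[p,r]-g[p,q])/(r-q)$, and by continuity at repeated nodes. They are symmetric in the nodes, and $g[p,q]$ is a value of $g'$. The functional $\Delta g=g[p,q,r]$ annihilates affine functions, and $\Delta[t^2]=1$. We use two further standard facts; see \cite{deBoor}.

\medskip
\noindent(D1) We have $\Delta g=\int g''\,d\nu$ for a positive measure $\nu$ of mass $1/2$. Let $t_1\le t_2\le t_3$ be the ordered nodes. If $t_1=t_3$, then $\nu$ is a point mass there. Otherwise $\nu$ has density
\[
K(t)=\frac1{t_3-t_1}\min\Big\{\frac{t-t_1}{t_2-t_1},\ \frac{t_3-t}{t_3-t_2}\Big\}\quad\text{on }[t_1,t_3],
\]
where a fraction with zero denominator is omitted. Since $\log(e^v-t_1)$ and $\log(t_3-e^v)$ are concave, the function $v\mapsto K(e^v)$ is log-concave.

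\medskip
\noindent(D2) Write $g\equiv\tilde g$ if $g-\tilde g$ vanishes at the nodes, counted with multiplicity. In that case $g$ and $\tilde g$ have the same divided differences on the nodes, and $\Gamma(t,g(t))\equiv\Gamma(t,\tilde g(t))$ for smooth $\Gamma$. By Newton's interpolation formula, $\Delta g=0$ if and only if $g\equiv\sigma t+\gamma$ for some constants $\sigma,\gamma$.

\begin{lem}\label{lem:coth}
Let $\chi(s)=s\coth s$. Then $\chi'(0)=0$ and $\chi''(0)=2/3$. On $(0,\infty)$ the function $\chi''$ is positive and decreasing, and $u\mapsto\chi''(e^u)$ is log-concave. Consequently $E'<0$ and $-E''\le1/6$ on $(0,\infty)$, and $u\mapsto-E'(e^u)$ is log-concave.
\end{lem}

\begin{proof}
Put $k=\chi-1>0$ and $\xi=s^2$. The values at $0$ come from $\chi=1+s^2/3+O(s^4)$. Differentiation gives $s\chi'=\xi-k-k^2$ and $\chi''=2k/\sinh^2s>0$. Hence
\[
\rho(s)\coloneqq\frac{s\chi'''}{\chi''}=\frac\xi k-3\chi,\qquad\rho(0+)=0 .
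\]
The claims on $\chi''$ follow once we show $\rho'<0$. We compute
\[
-sk^2\rho'=\xi(\xi-3k+2k^2)-3k^3(1+k).
\]
Comparing Taylor coefficients gives $s\cosh s<(1+s^2/3)\sinh s$, that is, $\xi>3k$. If $k\le1$, the right side above therefore exceeds $3k^3(1-k)\ge0$. Also $\chi^2-s^2=s^2/\sinh^2s<1$, that is, $\xi>k^2+2k$. If $k\ge1$, the right side therefore exceeds
\[
(k^2+2k)(3k^2-k)-3k^3(1+k)=2k^2(k-1)\ge0 .
\]
The claims on $E$ follow from the identity $-E'(a)=\frac a4\chi''(a/2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ara} H. Aravinda, Entropy-variance inequalities for discrete log-concave random variables via degree of freedom, \emph{Discrete Math.} 347 (2024), 113683.

\bibitem{deBoor} C. de Boor, Divided differences, \emph{Surv. Approx. Theory} 1 (2005), 46--69.

\bibitem{Borell} C. Borell, Complements of Lyapunov's inequality, \emph{Math. Ann.} 205 (1973), 323--331.

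\bibitem{Cohn} J. H. E. Cohn, Some integral inequalities, \emph{Quart. J. Math. Oxford} 20 (1969), 347--349.

\bibitem{FG} M. Fradelizi and O. Gu\'edon, A generalized localization theorem and geometric inequalities for convex bodies, \emph{Adv. Math.} 204 (2006), 509--529.

\bibitem{FMW} M. Fradelizi, M. Madiman and L. Wang, Optimal concentration of information content for log-concave densities, in \emph{High Dimensional Probability VII}, Progr. Probab. 71, 2016, 45--60.

\bibitem{HT} A. Havrilla and T. Tkocz, Sharp Khinchin-type inequalities for symmetric discrete uniform random variables, \emph{Israel J. Math.} 246 (2021).

\bibitem{JMNS} J. Jakimiuk, D. Murawski, P. Nayar and S. S\l obodianiuk, Log-concavity and discrete degrees of freedom, \emph{Discrete Math.} 347 (2024).

\bibitem{MM} A. Marsiglietti and J. Melbourne, Geometric and functional inequalities for log-concave probability sequences, arXiv:2004.12005.

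\bibitem{MP} J. Melbourne and G. Palafox-Castillo, A discrete complement of Lyapunov's inequality and its information theoretic consequences, \emph{Ann. Appl. Probab.} 33 (2023), 4322--4340; arXiv:2111.06997.

\bibitem{MT} J. Melbourne and T. Tkocz, Reversals of R\'enyi entropy inequalities under log-concavity, \emph{IEEE Trans. Inform. Theory} 67 (2021), 45--51; arXiv:2005.10930.

\bibitem{Pandis} C. Pandis, Generalized entropic Rogers--Shephard inequalities, arXiv:2612.43022.

\bibitem{Prekopa} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\end{thebibliography}

\end{document}
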